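\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath, amsthm}
\usepackage{amssymb}
\usepackage{indentfirst}
\usepackage[english]{babel}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Dense linear triple systems without grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(n)$ be the largest number of edges in a linear $3$-uniform hypergraph on $n$ vertices which contains no $3\times 3$ grid. F\"uredi and Ruszink\'o conjectured that $g(n)\sim n^2/6$. The best lower bound so far, due to Solymosi, is $(1/12-o(1))n^2$, which is half of the conjectured value. We prove that $g(n)\ge (3/32-o(1))n^2$. For $3$-partite hypergraphs we raise the constant from $1/16$ to $2/25$. Both constructions are explicit. The conjecture itself remains open.
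\end{abstract}

\section{Introduction}

A {\it triple system} is a $3$-uniform hypergraph. It is {\it linear} if every pair of vertices lies in at most one edge. The {\it grid} is the triple system whose nine vertices are the cells of a $3\times3$ array and whose six edges are the rows and the columns of this array. Let $g(n)$ be the maximal number of edges in a linear triple system on $n$ vertices with no subhypergraph isomorphic to the grid. Let $g_3(n)$ be the same maximum taken over $3$-partite systems. Counting pairs gives $g(n)\le n(n-1)/6$ and $g_3(n)\le n^2/9$.

F\"uredi and Ruszink\'o \cite{FR} conjectured that the first of these bounds is asymptotically sharp:
\begin{equation}\label{conj}
g(n)=\left(\frac16-o(1)\right)n^2 .
\end{equation}
In other words, there should be approximate Steiner triple systems without grids. The question is related to the problem of Brown, Erd\H os and S\'os \cite{BES}, since the grid is the only linear system with six edges on at most nine vertices which contains no triangle (see \cite{GS}). A linear system which avoids triangles as well has only $o(n^2)$ edges \cite{RS}. A near-quadratic lower bound for the corresponding $(9,6)$-problem was recently obtained by Kong, Shangguan and Wang \cite{KSW}.

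Random constructions are far from (\ref{conj}). The deletion method gives $g(n)=\Omega(n^{9/5})$ \cite{FR}, and a refinement gains a factor of $\log^{1/5}n$ \cite{ST}. The right order of magnitude was found by Gishboliner and Shapira \cite{GS}, who proved by an algebraic construction that $g(n)\ge g_3(n)\ge(1/16-o(1))n^2$. Solymosi \cite{So} then showed that $g(n)\ge(1/12-o(1))n^2$, and this is the best bound recorded in \cite{KSW}. We know of no improvement of \cite{GS} for $3$-partite systems. Our first result gives one.

\begin{theorem}\label{partite}
For every odd prime $p$ there is a $3$-partite linear triple system with $5p-1$ vertices, $2p(p-1)$ edges and no grid. Consequently, $g_3(n)\ge\left(\frac{2}{25}-o(1)\right)n^2$.
\end{theorem}

The main result concerns the unrestricted problem.

\begin{theorem}\label{main}
For every odd prime $p$ there is a linear triple system with $4p$ vertices, $\frac32p(p-3)$ edges and no grid. Consequently, $g(n)\ge\left(\frac{3}{32}-o(1)\right)n^2$.
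\end{theorem}

Thus a grid-free linear system can cover $9/16-o(1)$ of all pairs of vertices, while the earlier constructions cover $3/8-o(1)$ and $1/2-o(1)$ of them. We stress that Theorem \ref{main} falls short of the conjecture (\ref{conj}).

The method has a parallel in Zakharov's work \cite{Z} on chromatic numbers of Kneser-type graphs. There an algebraic family of blocks is split into orbits of $GL_2(\FF_p)$, and inside an orbit each block conflicts with only boundedly many others. These blocks are not discarded. They are separated by summing labels from a cyclic group along walks, and an algebraic lemma shows that the relevant closed walks are trivial, so that the labels do no harm. In our argument the labels define a covering of a hypergraph instead of a coloring. Coverings defined by labels are the classical voltage construction \cite{GT}. The two algebraic families which we lift are not new either: they come from \cite{GS} and \cite{So}. What is new is the lifting, and in particular the observation that a lift of {\it odd} order creates no grids in the second family.

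Section \ref{s2} describes the lifting and proves Theorem \ref{partite}. Theorem \ref{main} is proved in Section \ref{s3}, and Section \ref{remarks} explains where the method stops.

\section{Proof of Theorem \ref{partite}}\label{s2}

Let $X$ and $Y$ be disjoint finite sets. Let $\T$ be a family of triples, each consisting of one element of $X$ and two distinct elements of $Y$. We write $y\sim_x y'$ if $\{x,y,y'\}\in\T$, where $x\in X$. Call $\T$ {\it admissible} if
\begin{itemize}
\item[(A1)] for all $x\in X$ and $y\in Y$ there is at most one $y'$ with $y\sim_x y'$;
\item[(A2)] for all $y,y'\in Y$ there are at most two $x$ with $y\sim_x y'$.
\end{itemize}
So $\T$ need not be linear, but each triple shares a pair with at most one other triple.

A {\it hexagon} of $\T$ consists of three distinct elements $x_1,x_2,x_3\in X$ and six elements $y_0,\ldots,y_5\in Y$, not necessarily distinct, such that
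$$
y_{i-1}\sim_{x_i}y_i\qquad (i=1,\ldots,6).
$$
Here and below the indices of $x$ are read modulo $3$ and the indices of $y$ modulo $6$.

Fix an admissible family $\T$ and an integer $m\ge2$. For every pair of elements of $Y$ which lies in a triple of $\T$, choose one of its two orders, say $(y,y')$. By (A2) we can assign different labels $\psi(x;y,y')\in\{0,1\}\subset\ZZ_m$ to the elements $x$ with $y\sim_x y'$. For the opposite order put
\begin{equation}\label{anti}
\psi(x;y',y)=-\psi(x;y,y').
\end{equation}
The {\it lift} $H_m(\T)$ is the triple system with vertex set $X\cup(Y\times\ZZ_m)$ and edges
$$
\{\,x,\ (y,s),\ (y',\,s+\psi(x;y,y'))\,\},\qquad y\sim_x y',\quad s\in\ZZ_m .
$$
By (\ref{anti}), the two orders of $\{y,y'\}$ give the same $m$ edges. Hence $H_m(\T)$ has $|X|+m|Y|$ vertices and $m|\T|$ edges. Note that the vertices of $X$ are not copied.

\begin{claim}\label{lift}
The system $H_m(\T)$ is linear. If it contains a grid, then there are a hexagon $(x_i),(y_i)$ of $\T$ and elements $s_0,\ldots,s_5\in\ZZ_m$ such that the six vertices $(y_i,s_i)$ are distinct and
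\begin{equation}\label{steps}
s_i-s_{i-1}=\psi(x_i;y_{i-1},y_i)\qquad(i=1,\ldots,6),
\end{equation}
where $s_6=s_0$.
\end{claim}

\begin{proof}
No edge contains two vertices of $X$. If an edge contains $x$ and $(y,s)$, then (A1) determines $y'$, and the third vertex is $(y',s+\psi(x;y,y'))$. If an edge contains $(y,s)$ and $(y',s')$, then its third vertex $x$ satisfies $y\sim_xy'$ and $\psi(x;y,y')=s'-s$. The labels on $(y,y')$ are different, so this determines $x$. Therefore the system is linear.

Now take a grid. Each of its rows and each of its columns contains exactly one vertex of $X$. After permuting the columns we may assume that these vertices fill the diagonal, and we name the entries of the array as follows:
$$
\begin{pmatrix}
x_1&u_1&u_0\\
u_4&x_2&u_5\\
u_3&u_2&x_3
\end{pmatrix}.
$$
The rows are $\{x_1,u_0,u_1\}$, $\{x_2,u_4,u_5\}$ and $\{x_3,u_2,u_3\}$. The columns are $\{x_1,u_3,u_4\}$, $\{x_2,u_1,u_2\}$ and $\{x_3,u_5,u_0\}$. So $\{x_i,u_{i-1},u_i\}$ is an edge for $i=1,\ldots,6$. Writing $u_i=(y_i,s_i)$ we get a hexagon and the relations (\ref{steps}). All nine entries are distinct, as required.
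\end{proof}

Let $p$ be an odd prime, let $X=\FF_p\setminus\{0\}$, and let $Y$ be the disjoint union of two copies $Y_1,Y_2$ of $\FF_p$. Following \cite{GS}, put
$$
\T=\{\,\{x,y,z\}:\ x\in X,\ y\in Y_1,\ z\in Y_2,\ z=x(y-x)\,\}.
$$
Condition (A1) holds because $x\ne0$, and (A2) holds because the equation is quadratic in $x$. Also $|\T|=p(p-1)$.

The computation of \cite{GS} shows that $\T$ has no hexagons; we repeat it. The vertices of a hexagon alternate between $Y_1$ and $Y_2$. Shifting the indices by $3$ if necessary, we may assume that $y_0,y_2,y_4\in Y_1$. Each of $y_1,y_3,y_5$ can be expressed through either of its two neighbors, which gives
\begin{align*}
x_1y_0-x_2y_2&=x_1^2-x_2^2,\\
x_3y_2-x_1y_4&=x_3^2-x_1^2,\\
x_2y_4-x_3y_0&=x_2^2-x_3^2 .
\end{align*}
Multiply these equations by $x_3$, $x_2$ and $x_1$ respectively and add them. The left hand sides cancel, and we obtain
$$
0=(x_1-x_2)(x_2-x_3)(x_3-x_1).
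$$
This is impossible since the $x_i$ are distinct.

By Claim \ref{lift}, the system $H_2(\T)$ is linear and has no grid. Its parts are $X$, $Y_1\times\ZZ_2$ and $Y_2\times\ZZ_2$, so it has $5p-1$ vertices, and it has $2p(p-1)$ edges. For an arbitrary large $n$, take the largest prime $p\le n/5$ and add isolated vertices. By the Prime Number Theorem $p\sim n/5$, and Theorem \ref{partite} follows.

\section{Proof of Theorem \ref{main}}\label{s3}

\subsection{Sketch of the proof}

The family of Section \ref{s2} spends $2p$ vertices on $Y$ and uses no pairs inside $Y_1$ or $Y_2$. It is more economical to let $Y$ be a single copy of $\FF_p$ and to let each $x$ act on it as a fractional linear involution. We will have about $p^2/2$ triples, and about $p^2/4$ pairs of $Y$ will be covered twice.

One way to make such a family linear is to delete triples. Keep each $x$ with probability $1/2$, and then keep one triple on each pair that is still covered. This leaves about $\frac34\cdot\frac{p^2}{4}$ triples on about $\frac32p$ vertices, which yields the constant $1/12$ of \cite{So}.

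We want to keep all the triples and separate them by a lift. The difficulty is that the new family has hexagons: one can walk twice around a triangle. Such a walk may open up into a genuine grid in the lift. We show that the family has no other hexagons. If the labels around the triangle sum to $\sigma$, then the lifted walk closes after six steps when $2\sigma=0$, and it repeats a vertex after three steps when $\sigma=0$. In a group of odd order these two conditions coincide, so no grid appears. The smallest such group with two different labels is $\ZZ_3$.

\subsection{Beginning of the proof}

Let $p$ be an odd prime and let $X$ and $Y$ be disjoint copies of $\FF_p$. Put
$$
\T=\{\,\{x,y,y'\}:\ x\in X,\ \ y,y'\in Y,\ \ y\ne y',\ \ (y-x)(y'-x)=1\,\}.
$$
Geometrically, the equation says that the points $(y,y^2)$, $(y',y'^2)$ and $(x,x^2-1)$ are collinear. So $\T$ is a configuration of chords of two conics, as in \cite{So}.

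If $y\sim_xy'$, then $y'=x+1/(y-x)$, which gives (A1). The equation is quadratic in $x$, which gives (A2). For a fixed $x$, an element $y$ has a partner $y'\ne y$ exactly when $y\notin\{x-1,x,x+1\}$. Hence
$$
|\T|=\frac{p(p-3)}2 .
$$

We call a hexagon {\it trivial} if $y_{i+3}=y_i$ for all $i$. The theorem follows from two lemmas.

\begin{lemma}\label{trivial}
Every hexagon of $\T$ is trivial.
\end{lemma}

\begin{lemma}\label{odd}
Let $\T'$ be an admissible family in which every hexagon is trivial, and let $m\ge3$ be odd. Then $H_m(\T')$ contains no grid.
\end{lemma}

Indeed, by these lemmas and Claim \ref{lift}, the system $H_3(\T)$ is linear and has no grid. It has $p+3p=4p$ vertices and $3|\T|=\frac32p(p-3)$ edges. For an arbitrary large $n$, take the largest prime $p\le n/4$ and add isolated vertices. Then $p\sim n/4$ and
$$
g(n)\ge\frac32p(p-3)=\left(\frac3{32}-o(1)\right)n^2 .
$$

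\subsection{Proof of Lemma \ref{trivial}}

This lemma is a form of Pascal's theorem. We need it for hexagons whose vertices may repeat, so we give a direct proof with matrices. For $a,x,y\in\FF_p$ put
$$
U_a=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
W=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
M_x=U_xWU_{-x},\qquad
v(y)=\begin{pmatrix}y\\1\end{pmatrix}.
$$
Then $\det M_x=-1$. If $y\sim_xy'$, then
\begin{equation}\label{action}
M_xv(y)=\begin{pmatrix}1+x(y-x)\\y-x\end{pmatrix}=(y-x)\,v(y'),\qquad y-x\ne0 .
\end{equation}

\begin{claim}\label{trace}
$\tr(M_{x_3}M_{x_2}M_{x_1})=(x_1-x_2)(x_2-x_3)(x_3-x_1)$.
\end{claim}

\begin{proof}
Put $a=x_2-x_3$, $b=x_1-x_2$ and $c=x_3-x_1$. The product equals $U_{x_3}WU_aWU_bWU_{-x_1}$, so it is conjugate to
$$
(WU_a)(WU_b)(WU_c)=
\begin{pmatrix}0&1\\1&a\end{pmatrix}
\begin{pmatrix}0&1\\1&b\end{pmatrix}
\begin{pmatrix}0&1\\1&c\end{pmatrix}
=\begin{pmatrix}b&1+bc\\1+ab&a+c+abc\end{pmatrix}.
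$$
The trace of this matrix is $a+b+c+abc$, and $a+b+c=0$.
\end{proof}

Take a hexagon of $\T$ and put $N=M_{x_3}M_{x_2}M_{x_1}$ and $t=\tr N$. The $x_i$ are distinct, so $t\ne0$ by Claim \ref{trace}. Applying (\ref{action}) along the two halves of the hexagon, we find nonzero $\lambda,\mu\in\FF_p$ with
$$
Nv(y_0)=\lambda v(y_3),\qquad Nv(y_3)=\mu v(y_0).
$$
Since $\det N=-1$, the Cayley--Hamilton theorem gives $N^2=tN+I$. Apply both sides to $v(y_0)$:
$$
(\lambda\mu-1)\,v(y_0)=t\lambda\,v(y_3).
$$
As $t\lambda\ne0$, the vector $v(y_3)$ is a multiple of $v(y_0)$. Both vectors have second coordinate $1$, so $y_3=y_0$. Finally, $y_0\sim_{x_1}y_1$ and $y_3\sim_{x_1}y_4$, so (A1) gives $y_4=y_1$. In the same way $y_5=y_2$, and the hexagon is trivial.

\subsection{Proof of Lemma \ref{odd}}

Suppose that $H_m(\T')$ contains a grid, and take the hexagon and the elements $s_i$ provided by Claim \ref{lift}. The hexagon is trivial, so
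$$
\psi(x_{i+3};y_{i+2},y_{i+3})=\psi(x_i;y_{i-1},y_i)\qquad(i=1,2,3).
$$
Let $\sigma$ be the sum of these three labels. By (\ref{steps}) we have $s_3-s_0=\sigma$ and $s_0-s_3=\sigma$. Hence $2\sigma=0$ in $\ZZ_m$, and $\sigma=0$ because $m$ is odd. It follows that $(y_3,s_3)=(y_0,s_0)$. This contradicts the fact that the six vertices $(y_i,s_i)$ are distinct. The lemma, and with it Theorem \ref{main}, is proved.

\section{Remarks}\label{remarks}

We list three obstacles between Theorem \ref{main} and the conjecture (\ref{conj}).

{\bf 1.} The lift of order $m$ of the family from Section \ref{s3} has $\left(\frac{m}{2(m+1)^2}-o(1)\right)n^2$ edges, where $n=(m+1)p$. This constant decreases with $m$, and $m=2$ would give $1/9$. However, suppose that three covered pairs of $Y$ form a triangle and one of them is covered twice. The two triples on that pair have different labels in $\ZZ_2$, so for one of them the labels around the triangle sum to $1$. Walking twice around this triangle then produces a grid in $H_2(\T)$. In Section \ref{s2} this did not happen because the covered pairs formed a bipartite graph.

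{\bf 2.} In our system every vertex of $X$ is covered together with almost all vertices of $Y\times\ZZ_3$, but only about a third of the pairs inside $Y\times\ZZ_3$ are covered. So one would like to enlarge $X$. Fractional linear involutions correspond to traceless matrices up to scaling, that is, to points of a projective plane. The form $\tr(ABC)$ is alternating on traceless $2\times2$ matrices. Hence the product of three collinear involutions is again an involution, and the argument of Lemma \ref{trivial} breaks down. A set with no three collinear points in this plane has at most $p+2$ elements, so our choice of $X$ is essentially as large as the argument allows. An admissible family with only trivial hexagons, almost all pairs $(x,y)$ covered, and $|X|/|Y|$ tending to a limit larger than $1$ would improve Theorem \ref{main} through Lemma \ref{odd}.

{\bf 3.} If every edge of a linear system on $n$ vertices meets a fixed set $X$ in exactly one vertex, then the system has at most $|X|(n-|X|)/2\le n^2/8$ edges. All the constructions in this paper are of this kind. A proof of (\ref{conj}) would have to use edges of other types, and then grids no longer reduce to hexagons as in Claim \ref{lift}.

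\end{document}
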